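\documentclass{article}
\usepackage[textwidth=152mm]{geometry}
\usepackage{amssymb,mathtools,bm,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathrm E}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\cost}{cost}

\title{Near-Optimal Greedy Policies for Stochastic Online Scheduling\\ on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs with random processing times arrive over time and must be dispatched at once to one of several unrelated machines, where they run without preemption. The objective is the expected total weighted completion time. If the squared coefficients of variation are at most $\Delta$, the best known competitive ratios, due to J\"ager, are $(3+\sqrt5)(2+\Delta)$ for deterministic and $8+4\Delta$ for randomized policies, with smaller constants when $\Delta$ is known. We give a deterministic policy with ratio $\max\{5,\,2\Delta+9/2\}$. For every $\Delta$ this is within an additive $1.08$ of the best deterministic ratio. We close the gap at both ends of the range: the optimal deterministic ratio is $4$ for $\Delta=0$ and $2\Delta+7/2+o(1)$ for $\Delta\to\infty$. Within the class of fixed-assignment policies the optimal ratio is exactly $5$, with or without randomization.
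\end{abstract}

\section{Introduction}

We study the online version of $\mathrm R\mid \bm p_{ij}\sim\mathrm{stoch},\,r_j\mid \E[\sum w_j\bm C_j]$. Job $j$ has a weight $w_j\ge0$ and a release date $r_j\ge0$. On machine $i$ it needs an uninterrupted random time $\bm p_{ij}$, whose mean $\bar p_{ij}>0$ we call its \emph{size}. As in \cite{GMUX}, the value $\bar p_{ij}=\infty$ indicates a forbidden machine. Processing times of different jobs are independent. Policies are non-anticipative, so the machine $\bm i_j$ and the start time $\bm S_j$ of a job are independent of its own processing times. We write $\Delta$ for an upper bound on all $\CV[\bm p_{ij}]^2=\mathrm{Var}[\bm p_{ij}]/\bar p_{ij}^{\,2}$.

An \emph{online policy} learns the weight and the distributions of job $j$ at time $r_j$. We require \emph{immediate dispatch}: the job is assigned to a machine at that moment. The policy is \emph{$\rho$-competitive} if on every instance its expected cost is at most $\rho$ times that of every policy $\Pi$, where $\Pi$ knows the instance, but not the realizations, in advance. Randomized policies face an oblivious adversary. A \emph{fixed-assignment policy} chooses machines independently of the realizations. If the comparison is restricted to such $\Pi$, we speak of competitiveness \emph{within the class of fixed-assignment policies}.

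\subsection{Related work}

\paragraph{Stochastic online scheduling}
The model goes back to Megow, Uetz, and Vredeveld \cite{MUV}, who treated identical machines; see also Schulz \cite{Sch}. For unrelated machines, Gupta, Moseley, Uetz, and Xie \cite{GMUX} obtained the ratio $4+2\Delta$ without release dates. With release dates they obtained $(7.216+3.608\Delta)h(\Delta)$, where $h(0)=1$ and $1\le h\le2$.

The closest work to ours is by J\"ager \cite{Jag}, who combined greedy assignment with $\alpha$-point scheduling. His deterministic and randomized policies have ratios $(3+\sqrt5)(2+\Delta)$ and $8+4\Delta$. Within the class of fixed-assignment policies their ratios are $2(3+\sqrt5)$ and $8$. If $\Delta$ is known, his randomized bound improves to $c(\Delta)(4+2\Delta)$ with $1.685<c(\Delta)\le2$. We know of no later improvement. The recent $O(\sqrt\Delta)$ guarantee of von Aspern, Schulz, and Vairo \cite{ASV} concerns identical machines without release dates or immediate dispatch.

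\paragraph{Deterministic processing times and lower bounds}
For $\Delta=0$ the best ratios with immediate dispatch were $7.216$ for deterministic \cite{GMUX} and $6.742$ for randomized algorithms \cite{Jag}. Without immediate dispatch, there are a polynomial-time randomized algorithm with ratio $4/\ln2\approx5.77$ \cite{CPS} and a deterministic one with ratio $3$ that is not efficient \cite{BKL}. Borst and Kashaev \cite{BK} proved that randomized online assignment cannot beat $4$, even without release dates. Skutella, Sviridenko, and Uetz \cite{SSU} showed that fixed assignments can lose a factor $\Delta/2$, even offline.

\subsection{Results and methodology}

Table~\ref{tab} lists our bounds. All our policies are deterministic fixed-assignment policies and run in polynomial time. Only the one in the third row needs to know $\Delta$ in advance. The bounds match in the last three rows, up to $o(1)$ in the third. In the first row they differ by less than $1.08$; we do not determine the exact ratio for fixed $\Delta>0$.

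\begin{table}[h]
\centering\small
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{previous \cite{GMUX,Jag}} & \multicolumn{2}{c}{deterministic policies, this paper}\\
 & deterministic & randomized & upper bound & lower bound\\\hline
any $\Delta$ & $(3+\sqrt5)(2+\Delta)$ & $8+4\Delta$ & $\max\{5,2\Delta+\frac92\}$ & $\max\{4,L(\Delta)\}$\\
$\Delta=0$ & $7.216$ & $6.742$ & $4$ & $4^*$ \cite{BK}\\
$\Delta\to\infty$ & $\approx5.24\Delta$ & $\approx4\Delta$ & $2\Delta+\frac72+o(1)$ & $2\Delta+\frac72-o(1)$\\
fixed assignment & $10.48$ & $8$ & $5$ & $5^*$
\end{tabular}
\caption{Competitive ratios, with $L(\Delta)=\Delta+2+\sqrt{(\Delta+1)(\Delta+2)}$. Starred bounds also hold for randomized policies, for which we prove the lower bound $2\Delta+\frac52$ as well.}\label{tab}
\end{table}

The analysis in \cite{Jag} multiplies a loss of $4$ for the assignment by a loss of about $2$ for sequencing. We avoid this product. We assign jobs by looking at virtual machines of speed two, and the resulting lower bound leaves room to multiply all release dates by four. This room pays for non-preemption. Each real machine follows the weighted shortest expected processing time (WSEPT) order, but the total size started by time $t$ is limited to a multiple of $t$, as in a token bucket.

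Several ingredients are borrowed. Greedy assignment with dual fitting comes from Anand, Garg, and Kumar \cite{AGK} and from \cite{GMUX,Jag}. The decomposition by density is that of Goemans \cite{Goe}. Delaying a job in proportion to its size is a classical device \cite{HV,MS}. Our lower bounds combine nested machine sets, as used for load balancing \cite{Car,BK}, with two-point distributions, as in \cite{SSU}.

\subsection{Outline}

Section~\ref{sec:single} treats one machine, and Section~\ref{sec:unrelated} derives the bound for all $\Delta$. Section~\ref{sec:refined} refines the policy for small and for large $\Delta$. Section~\ref{sec:lower} contains the lower bounds.

\section{Paced scheduling on a single machine}\label{sec:single}

Throughout, jobs are numbered in order of release, and at any time the arrivals are handled before all other decisions. In this section there is one machine, and we drop the index $i$.

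The \emph{density} of job $j$ is $\theta_j\coloneqq w_j/\bar p_j$. Higher density means higher \emph{priority}, with ties broken by index. For $\theta>0$ the \emph{level} $\theta$ is the set $J_\theta\coloneqq\{j:\theta_j\ge\theta\}$. For any numbers $x_j$,
\begin{equation}\label{eq:levels}
\sum_j w_jx_j=\int_0^\infty\sum_{j\in J_\theta}\bar p_jx_j\dif\theta .
\end{equation}

Fix a \emph{jump function} $d$ with $d(v,p)\ge p/2$. The \emph{backlog} $V_\theta(t)$ starts at $0$ and decreases at rate $1$ while it is positive. When a job $j\in J_\theta$ arrives, the backlog jumps from its current value $v_{j\theta}$ to $v_{j\theta}+d(v_{j\theta},\bar p_j)$. For $d=p/2$ it is the time that a preemptive machine of speed two needs to clear the level.

When $\theta$ is fixed, we write $v_j$ for $v_{j\theta}$. For a nonempty set $B\subseteq J_\theta$ and $j\in B$ put
\[
f\coloneqq\min B,\qquad A_j\coloneqq\sum_{k\in B,\,k<j}\bar p_k,\qquad z_j\coloneqq 2v_j+2(r_j-r_f)-A_j .
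\]

\begin{lemma}\label{lem:surplus}
We have $z_f=2v_f$. If $k<j$ are consecutive elements of $B$, then $z_j\ge z_k+2d(v_k,\bar p_k)-\bar p_k$. In particular, $z_j$ is non-negative and non-decreasing in $j$.
\end{lemma}
\begin{proof}
Use $v_j\ge v_k+d(v_k,\bar p_k)-(r_j-r_k)$ and $A_j=A_k+\bar p_k$.
\end{proof}

Since each pair of jobs is counted once, every linear order $\prec$ satisfies
\begin{equation}\label{eq:pairs}
\sum_{j\in B}\bar p_j\sum_{k\in B,\,k\preceq j}\bar p_k=\sum_{j\in B}\bar p_j(A_j+\bar p_j).
\end{equation}

All our policies \emph{admit} each job $j$ at a time $\tau_j\ge r_j$ that does not depend on the realizations. Between release and admission the job is \emph{waiting}. The machine processes the admitted jobs in their order of admission $\prec$, each as early as possible. With $P_j\coloneqq\sum_{k\preceq j}\bar p_k$ we get
\begin{equation}\label{eq:idle}
\E[\bm C_j]=P_j+\E\bigl[\text{idle time in }[0,\tau_j]\bigr]\le P_j+\tau_j .
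\end{equation}

Let $s(t)\ge4$ be a non-decreasing, right-continuous step function, and let $s_j\coloneqq s(r_j)$. The \emph{paced policy with rate $s$} admits the waiting job $h$ of highest priority as soon as $P+\bar p_h\le s(t)\,t$. Here $t$ is the current time and $P$ is the total size admitted so far.

\begin{proposition}\label{prop:paced}
The paced policy satisfies
\[
\sum_jw_j\E[\bm C_j]\le\sum_j(1+s_j)w_jr_j+\sum_j\Bigl(1+\frac1{s_j}\Bigr)\int_0^{\theta_j}\bar p_j(2v_{j\theta}+\bar p_j)\dif\theta .
\]
\end{proposition}
\begin{proof}
Fix $\theta$. Partition $J_\theta$ into \emph{blocks}, the maximal runs of jobs of $J_\theta$ that are consecutive in $\prec$. Let $B$ be a block and $P_0$ the total size admitted before it. The job directly before $B$, if there is one, has lower priority than all jobs of $B$. It was therefore admitted before any of them was released, and so $P_0\le s_fr_f$.

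We claim that every $j\in B$ satisfies
\begin{equation}\label{eq:tau}
\tau_j\le r_j+\sum_{k\in B,\,k\preceq j}\frac{\bar p_k}{\max\{s_j,s_k\}} .
\end{equation}
Assume that $\tau_j>r_j$. Just before $\tau_j$, let $s^-$ be the rate, $P^-$ the admitted size, and $h$ the waiting job of highest priority. As $h$ was not admitted earlier, $s^-\tau_j\le P^-+\bar p_h$. Each job $k$ counted on the right satisfies $k\preceq j$ and $r_k<\tau_j$, so $\max\{s_j,s_k\}\le s^-$. The jobs before $B$ contribute at most $s_fr_f\le s^-r_j$. Dividing by $s^-$ gives \eqref{eq:tau}.

Now combine \eqref{eq:idle} and \eqref{eq:tau}, and charge each pair of jobs to its member with the larger index. This gives
\[
\sum_{j\in B}\bar p_j\E[\bm C_j]\le\sum_{j\in B}\bar p_j\Bigl(r_j+s_fr_f+\Bigl(1+\frac1{s_j}\Bigr)(A_j+\bar p_j)\Bigr).
\]
By Lemma~\ref{lem:surplus}, $A_j\le2v_j+2(r_j-r_f)$. Moreover, $2(1+1/s_j)\le s_j$ and $s_f\le s_j$. Hence the outer bracket is at most $(1+s_j)r_j+(1+1/s_j)(2v_j+\bar p_j)$. Summing over the blocks and applying \eqref{eq:levels} completes the proof.
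\end{proof}

\section{Scheduling on unrelated machines}\label{sec:unrelated}

A \emph{greedy rule} is given by a jump function $d$ and a \emph{price function} $c(v,p)$. Every machine $i$ keeps backlogs $V_{i\theta}$ for the jobs assigned to it. Let $v_{ij\theta}$ be the backlog that job $j$ finds on machine $i$. The job is assigned to a permitted machine minimizing
\[
\cost(j\to i)\coloneqq\int_0^{w_j/\bar p_{ij}}\bar p_{ij}\,c(v_{ij\theta},\bar p_{ij})\dif\theta .
\]
The integrand is a step function with at most $j$ steps, so this is easy to compute. The symbols $\bar p_j$, $\theta_j$, and $v_{j\theta}$ refer to the chosen machine.

The \emph{greedy paced policy} uses $c(v,p)=v+\frac38p$ and $d(v,p)=p/2$, and it runs the paced policy on each machine. Let $\Delta_j\coloneqq\max_i\CV[\bm p_{ij}]^2$, taken over the permitted machines.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item With rate $s(t)=\max\bigl(\{4\}\cup\{2\Delta_j+\frac72:r_j\le t\}\bigr)$, the greedy paced policy is $\max\{5,2\Delta+\frac92\}$-competitive.
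\item With constant rate $4$, it is $(5+\frac52\Delta)$-competitive. Within the class of fixed-assignment policies it is $5$-competitive, with no assumption on the variances.
\end{enumerate}
\end{theorem}

We carry out the dual fitting for general greedy rules, so that it can be reused in Section~\ref{sec:refined}. Define
\[
b(v,p)\coloneqq4c(v,p)-\frac2p\Bigl(\bigl(v+d(v,p)\bigr)^2-v^2\Bigr),\qquad
N_j\coloneqq\int_0^{\theta_j}\bar p_j\,b(v_{j\theta},\bar p_j)\dif\theta .
\]
Let $\bm U_{ij}$ have the probability density $x\mapsto\Pr[\bm p_{ij}>x]/\bar p_{ij}$ on $[0,\infty)$. Its mean is $\frac12(1+\CV[\bm p_{ij}]^2)\bar p_{ij}$.

\begin{lemma}\label{lem:dual}
Suppose that $c(v,\bar p_{ij})\le\gamma_j\bar p_{ij}+\E[(v-\bm U_{ij})^+]$ for all $v\ge0$ and all permitted pairs $i,j$. Then for every policy $\Pi$, with machines $\bm i_j$ and start times $\bm S_j$, and for every $k$,
\[
\sum_{j\le k}N_j\le4\sum_{j\le k}w_j\,\E\bigl[\bm S_j-r_j+\gamma_j\bar p_{\bm i_jj}\bigr].
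\]
\end{lemma}
\begin{proof}
Consider the backlogs generated by the jobs $1,\dots,k$. Put $\psi_i(t)\coloneqq\int_0^\infty V_{i\theta}(t)\dif\theta$ and $\Psi\coloneqq\sum_i\int_0^\infty\psi_i(t)\dif t$. Between jumps, $V_{i\theta}^2/2$ decreases at rate $V_{i\theta}$. So the area under $V_{i\theta}$ is the sum of the jumps of $V_{i\theta}^2/2$. Consequently,
\begin{equation}\label{eq:dualvalue}
\sum_{j\le k}N_j=4\Bigl(\sum_{j\le k}\min_i\cost(j\to i)-\Psi\Bigr).
\end{equation}
For $t\ge r_j$ we have $V_{i\theta}(t)\ge(v_{ij\theta}-(t-r_j))^+$. For every $S\ge r_j$ the hypothesis thus yields
\[
c(v_{ij\theta},\bar p_{ij})\le S-r_j+\gamma_j\bar p_{ij}+\E[V_{i\theta}(S+\bm U_{ij})].
\]
Multiplying by $\bar p_{ij}$ and integrating over $\theta\le w_j/\bar p_{ij}$ gives
\[
\cost(j\to i)\le w_j(S-r_j+\gamma_j\bar p_{ij})+\E\Bigl[\int_S^{S+\bm p_{ij}}\psi_i(t)\dif t\Bigr].
\]
Substitute $(i,S)=(\bm i_j,\bm S_j)$, which is independent of the processing times of $j$, and take expectations. The processing intervals of $\Pi$ on each machine are disjoint, so the integrals sum to at most $\Psi$. The claim follows from \eqref{eq:dualvalue}.
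\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $b(v,p)=2v+p$. Applying Proposition~\ref{prop:paced} to every machine bounds the expected cost by
\begin{equation}\label{eq:alg}
\sum_j(1+s_j)w_jr_j+\sum_j(1+1/s_j)N_j .
\end{equation}
Since $v\le\E[\bm U_{ij}]+\E[(v-\bm U_{ij})^+]$, Lemma~\ref{lem:dual} applies with $4\gamma_j=2\Delta_j+\frac72$. The factors $1+1/s_j$ are positive and non-increasing. A non-negative combination of the inequalities for $k=1,2,\dots$ therefore gives
\[
\sum_j(1+1/s_j)N_j\le\sum_j(1+1/s_j)\,w_j\,\E\bigl[4(\bm S_j-r_j)+(2\Delta_j+\tfrac72)\bar p_{\bm i_jj}\bigr].
\]
In part 1, both $4$ and $2\Delta_j+\frac72$ are at most $s_j$. So \eqref{eq:alg} is at most $\sum_j(1+s_j)w_j\E[\bm C_j^\Pi]$, which proves the claim. For $s\equiv4$ the same calculation gives the ratio $\max\{5,\frac54(2\Delta+\frac72)\}\le5+\frac52\Delta$.

Now let $s\equiv4$, and let $\Pi$ be a fixed-assignment policy that puts job $j$ on machine $i_j$. On each machine of $\Pi$, schedule deterministic jobs of lengths $\bar p_{i_jj}$ preemptively, always running the available job of highest density. Let $M_j$ be the average of the times at which $j$ runs. By \cite[Lemma~1]{Jag}, a special case of \cite[Lemma~1]{Sch},
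\[
\sum_jw_j\bigl(M_j+\tfrac12\bar p_{i_jj}\bigr)\le\sum_jw_j\E[\bm C_j^\Pi].
\]
As in the proof of Lemma~\ref{lem:dual}, every $t\ge r_j$ satisfies
$\cost(j\to i)\le w_j(t-r_j+\frac38\bar p_{ij})+\bar p_{ij}\psi_i(t)$.
Take $i=i_j$, average over the times at which $j$ runs, and sum over $j$. The $\psi$-terms add up to at most $\Psi$. By \eqref{eq:dualvalue}, $\sum_jN_j\le4\sum_jw_j(\E[\bm C_j^\Pi]-r_j)$. Hence \eqref{eq:alg} is at most $5\sum_jw_j\E[\bm C_j^\Pi]$.
\end{proof}

\section{Refined scheduling policies}\label{sec:refined}

The factor $1+1/s_j$ in Proposition~\ref{prop:paced} pays for idle time. We now remove it at both ends of the range of $\Delta$. In both cases, a job that finds a small backlog raises it by more than half its size. The excess covers delays of later jobs.

\subsection{Small coefficients of variation}

We use the greedy rule
\[
c(v,p)=\frac p2+\frac1p\int_0^p\max\{v,x\}\dif x,\qquad v+d(v,p)=\max\Bigl\{v,\frac25p\Bigr\}+\frac p2 .
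\]
Each machine maintains a non-preemptive \emph{nominal schedule}, in which job $j$ takes exactly $\bar p_j$. A job is admitted when it starts in this schedule. At a time $t$ when the nominal machine is free, consider the two sets of waiting jobs
\[
K(t)\coloneqq\{j:2t<\bar p_j\le3t\},\qquad H(t)\coloneqq\{j:3t<\bar p_j\le4t\}.
\]
Let $\Lambda(t)\coloneqq2t$ if their total weights satisfy $w(H(t))>4w(K(t))$, and $\Lambda(t)\coloneqq3t$ otherwise. Among the waiting jobs of size at most $\Lambda(t)$, if there are any, start the one of highest priority. This rule has to be evaluated only at release dates, at nominal completions, and at the times $\bar p_j/4$, $\bar p_j/3$, and $\bar p_j/2$.

\begin{theorem}\label{thm:small}
This policy is $(4+2\Delta)(1+\sqrt\Delta/2)$-competitive. In particular, it is $4$-competitive for deterministic processing times.
\end{theorem}

The main step is a bound on the nominal completion times $C_j^0$.

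\begin{lemma}\label{lem:nominal}
On each machine, $\sum_jw_jC_j^0\le\sum_j(4w_jr_j+N_j)$.
\end{lemma}
\begin{proof}
For $v\ge\frac25p$ we have $c\ge v+p/2$ and $d=p/2$, so $b\ge2v+\frac32p$. For $v\le\frac25p$ we have $c\ge p$ and $v+d=\frac9{10}p$, so $b\ge2.38p$. In both cases,
\begin{equation}\label{eq:bsmall}
b(v,p)\ge2\max\{v,\tfrac25p\}+\tfrac32p .
\end{equation}

Fix $\theta$. A \emph{block} is now a maximal set of jobs of $J_\theta$ that run back to back in the nominal schedule. Let $B$ be a block with start time $\sigma$. By \eqref{eq:pairs},
\[
\sum_{j\in B}\bar p_jC_j^0=\sum_{j\in B}\bar p_j(\sigma+A_j+\bar p_j).
\]
Lemma~\ref{lem:surplus} gives $z_j\ge\frac45\bar p_f$ for $j\ne f$. Together with \eqref{eq:bsmall}, which also covers $j=f$, this shows that
\[
\sigma+A_j+\bar p_j\le4r_j+b(v_j,\bar p_j)+e_{j\theta},\quad\text{where}\quad
e_{j\theta}\coloneqq\sigma-\bigl(2r_f+\tfrac45\bar p_f\bigr)-\bigl(2r_j+\tfrac12\bar p_j\bigr).
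\]
By \eqref{eq:levels}, it suffices to prove $\sum_jw_je_j\le0$ for $e_j\coloneqq\max_{\theta\le\theta_j}e_{j\theta}$. Jobs of weight zero can be ignored here. A block can begin in two ways.
\begin{itemize}
\item The machine is idle just before $\sigma$. Then $r_f\ge\sigma$ or $\bar p_f\ge2\sigma$. Hence $2r_f+\frac45\bar p_f\ge\sigma$ and $e_{j\theta}\le0$.
\item A job $k\notin J_\theta$ starts at a time $t$ and ends at $\sigma$. With $\Lambda\coloneqq\Lambda(t)$ we have $\sigma\le t+\Lambda\le\min\{4t,\frac32\Lambda\}$. Every job of $B$ is released after $t$ or has size greater than $\Lambda$. Applied to $f$, this gives $2r_f+\frac45\bar p_f\ge\sigma/2$.
\end{itemize}
In either case,
\begin{equation}\label{eq:e1}
e_{j\theta}\le\sigma/2-2r_j-\bar p_j/2 .
\end{equation}
In the second case this is non-positive if $r_j>t$. If instead $r_j\le t$, then also $r_f\le t$, and so
\begin{equation}\label{eq:e2}
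\bar p_j>\Lambda\quad\text{and}\quad e_{j\theta}\le t+\bar p_k-\tfrac45\Lambda-\tfrac12\bar p_j\le t+\tfrac15\Lambda-\tfrac12\bar p_j .
\end{equation}

Call the start of a job $k$ at time $t$ \emph{long} if $\bar p_k>1.6t$. If $e_{j\theta}>0$, then \eqref{eq:e2} applies and yields $\bar p_k>1.3\Lambda-t\ge1.6t$ and $2t<\bar p_j<3.2t$. So every job with $e_j>0$ belongs to $K(t)\cup H(t)$ for some long start $t$.

Fix a long start $t$ of a job $k$, and write $K$ and $H$ for its two sets. All later decisions take place after time $2.6t$ and have thresholds above $5.2t$. This has two consequences. First, the sets $K\cup H$ of different long starts are disjoint. Second, after $k$ the machine neither idles nor starts a job of lower priority while a job $j\in K\cup H$ is waiting. Thus every block containing such a job $j$ begins either by time $t$ or exactly at the end of $k$. If it begins by time $t$, then \eqref{eq:e1} gives $e_{j\theta}\le(t-\bar p_j)/2\le-t/2$. Otherwise \eqref{eq:e2} applies. Therefore:
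\begin{itemize}
\item If $\Lambda=3t$, then $e_j\le-t/2$ on $K$, because \eqref{eq:e2} requires $\bar p_j>\Lambda$. On $H$ we have $e_j\le t/10$. Moreover, $w(H)\le4w(K)$.
\item If $\Lambda=2t$, then $e_j\le2t/5$ on $K$ and $e_j\le-t/10$ on $H$. Moreover, $w(H)>4w(K)$.
\end{itemize}
In both cases $\sum_{j\in K\cup H}w_je_j\le0$. Summing over the long starts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The probability density of $\bm U_{ij}$ is at most $1/\bar p_{ij}$, so $\bm U_{ij}$ stochastically dominates the uniform distribution on $[0,\bar p_{ij}]$. Hence
\[
c(v,\bar p_{ij})\le\tfrac12\bar p_{ij}+\E[\max\{v,\bm U_{ij}\}]\le(1+\tfrac\Delta2)\bar p_{ij}+\E[(v-\bm U_{ij})^+].
\]
Lemmas~\ref{lem:dual} and~\ref{lem:nominal} now give $\sum_jw_jC_j^0\le(4+2\Delta)\sum_jw_j\E[\bm C_j^\Pi]$ for every policy $\Pi$.

We pass to the real schedule as in \cite{GMUX}. By induction along the order of admission on each machine, $\bm C_j\le C_j^0+\sum_{k\preceq j}(\bm p_k-\bar p_k)^+$. Furthermore,
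$\E[(\bm p_k-\bar p_k)^+]=\frac12\E|\bm p_k-\bar p_k|\le\frac12\sqrt\Delta\,\bar p_k$ and $P_j\le C_j^0$. Thus $\E[\bm C_j]\le(1+\sqrt\Delta/2)C_j^0$.
\end{proof}

\subsection{Large coefficients of variation}

Assume that $D\coloneqq1+\Delta\ge40$ is known. We use the greedy rule
\[
c(v,p)=\max\Bigl\{v,\frac{Dp}2\Bigr\}+\frac38p,\qquad
d(v,p)=\begin{cases}p&\text{if }v\le Dp/4,\\ p/2&\text{otherwise.}\end{cases}
\]
A \emph{scale} is a number $q=2^\nu$ with $\nu\in\mathbb Z$. On a given machine, the scale $q$ is \emph{full} once the admitted jobs of size at most $q$ have total size at least $Dq/40$. At time $t$ the machine applies the following two rules, in any order, as long as one of them is applicable.
\begin{itemize}
\item \emph{Regular admission.} Admit the waiting job $h$ of highest priority if $\bar p_h$ plus the size admitted regularly so far is at most $Dt$.
\item \emph{Filling.} If a scale $q\le t$ is not full and a job of size at most $q$ is waiting, admit the highest-priority such job as a \emph{$q$-filler}.
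\end{itemize}
The $q$-fillers have total size at most $Dq/40+q\le Dq/20$. Hence, for every $x>0$,
\begin{equation}\label{eq:fillers}
\text{the fillers of all scales up to $x$ have total size at most }Dx/10 .
\end{equation}

\begin{theorem}\label{thm:large}
This policy is $\bigl(2\Delta+\frac72+O(\Delta^{-1/111})\bigr)$-competitive.
\end{theorem}

We have not optimized the error term. The proof rests on a dichotomy. If many scales are full, the machine is rarely idle. If a scale is not full, the backlogs carry a reserve. Let $\varepsilon\coloneqq\min\{1,\exp(1-\lfloor\log_2(D/10)\rfloor/160)\}$, which is $O(D^{-1/111})$.

\begin{lemma}\label{lem:full}
If all scales in $[10x/D,x]$ are full at time $x>0$, then the machine is idle at time $x$ with probability at most $\varepsilon$.
\end{lemma}
\begin{proof}
Let $k$ range over the jobs admitted by time $x$. Idleness implies $\sum_k\bm p_k\le x$. The inequality $1-\mathrm e^{-u}\ge u/(1+u)$ and Cauchy--Schwarz give
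\[
1-\E[\mathrm e^{-\bm p_k/x}]\ge\E\Bigl[\frac{\bm p_k}{x+\bm p_k}\Bigr]\ge\frac{\bar p_k^{\,2}}{\E[\bm p_k(x+\bm p_k)]}\ge\frac{\bar p_k}{x+D\bar p_k}.
\]
By Markov's inequality and independence, the probability is at most $\exp\bigl(1-\sum_k\bar p_k/(x+D\bar p_k)\bigr)$. Every full scale $q$ satisfies $\sum_{k:\bar p_k\le q}\bar p_k/(Dq)\ge1/40$. Summing over the scales in $[10x/D,x]$ yields
\[
\frac{\lfloor\log_2(D/10)\rfloor}{40}\le\sum_k\frac{2\bar p_k}{\max\{D\bar p_k,x\}}\le4\sum_k\frac{\bar p_k}{x+D\bar p_k}.\qedhere
\]
\end{proof}

For $j\in B\subseteq J_\theta$ define the \emph{reserve}
\[
y_j\coloneqq b(v_j,\bar p_j)+2(r_j-r_f)-A_j-\bar p_j=z_j+\bigl(b(v_j,\bar p_j)-2v_j-\bar p_j\bigr).
\]

\begin{lemma}\label{lem:reserve}
We always have $y_j\ge0$. Suppose that at some moment $j$ is waiting, the scale $q$ is not full, and no job of $J_\theta$ of size at most $q$ is waiting. Then $y_j\ge Dq/5$.
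\end{lemma}
\begin{proof}
If $v>Dp/4$, then $b(v,p)\ge2v+p$. If $v\le Dp/4$, then
\[
b(v,p)=2Dp-4v-p/2\ge2v+p+Dp/4 .
\]
Hence $y_j\ge z_j\ge0$.

Under the additional hypothesis, $\bar p_j>q$, and the jobs $k<j$ in $B$ of size at most $q$ have total size less than $Dq/40$. If $v_j\le D\bar p_j/4$, then $y_j\ge Dq/4$ and we are done. So let $v_j>Dq/4$, and assume for a contradiction that $z_j<Dq/5$.

By Lemma~\ref{lem:surplus}, all $k\le j$ in $B$ satisfy $2v_k\le z_k+A_k<0.2Dq+A_k$. For $k=j$ this gives $A_j>0.3Dq$. So the jobs $k<j$ in $B$ with $A_k\le0.3Dq$ have total size greater than $0.3Dq$, and each of them has $v_k<Dq/4$. Those of size greater than $q$ have $d(v_k,\bar p_k)=\bar p_k$, so each of them raises $z$ by at least $\bar p_k$. Thus $z_j>0.3Dq-Dq/40>Dq/5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix a machine and a level $\theta$. Cut the order $\prec$ at every regular admission of a job outside $J_\theta$. A \emph{block} consists of the jobs of $J_\theta$ in one of the resulting segments. No job of $J_\theta$ is waiting at a cut. So for a block $B$, the regular admissions up to the preceding cut have total size at most $Dr_f$. Also, jobs of $J_\theta$ that wait simultaneously lie in the same block. Let $j\in B$. We bound the two terms in \eqref{eq:idle}.

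Consider the fillers outside $B$ that precede $j$. By \eqref{eq:fillers}, those admitted by time $r_j$ have total size at most $Dr_j/10$. The later ones lie outside $J_\theta$. If there are any, let $q$ be the largest of their scales. When such a $q$-filler was chosen, the hypothesis of Lemma~\ref{lem:reserve} held. So the later fillers have total size at most $Dq/10\le y_j/2$. Therefore,
\[
P_j\le Dr_f+\frac{Dr_j}{10}+\frac{y_j}2+\sum_{k\in B,\,k\preceq j}\bar p_k .
\]

Next let $r_j<x<\tau_j$, and suppose that a scale $q\in[10x/D,x]$ is not full after the admissions at time $x$. Then no job of size at most $q$ is waiting, and Lemma~\ref{lem:reserve} gives $y_j\ge Dq/5\ge2x$. Hence Lemma~\ref{lem:full} applies whenever $\max\{r_j,y_j/2\}<x<\tau_j$. The expected idle time before $\tau_j$ is thus at most $r_j+y_j/2+\varepsilon\tau_j$.

If $\tau_j>r_j$, then the waiting job of highest priority just before $\tau_j$ belongs to $B$ and cannot yet be admitted regularly. This implies $D\tau_j\le Dr_f+\bar p(B)$, where $\bar p(B)$ is the total size of $B$. In any case, $\tau_j\le r_j+\bar p(B)/D$.

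Put $\lambda\coloneqq1+2\varepsilon/D$. Using \eqref{eq:pairs} and $\bar p(B)^2\le2\sum_{j\in B}\bar p_j(A_j+\bar p_j)$, we obtain
\begin{align*}
\sum_{j\in B}\bar p_j\E[\bm C_j]
&\le\sum_{j\in B}\bar p_j\Bigl(Dr_f+\bigl(\tfrac D{10}+2\bigr)r_j+\lambda(y_j+A_j+\bar p_j)\Bigr)\\
&\le\sum_{j\in B}\bar p_j\bigl(2Dr_j+\lambda\,b(v_j,\bar p_j)\bigr).
\end{align*}
The second inequality uses the definition of $y_j$ and $2\lambda\le D$. By \eqref{eq:levels}, the expected cost over all machines is at most $2D\sum_jw_jr_j+\lambda\sum_jN_j$.

Finally, $\E[\bm U_{ij}]\le D\bar p_{ij}/2$, so Jensen's inequality gives
\[
\max\{v,D\bar p_{ij}/2\}\le D\bar p_{ij}/2+\E[(v-\bm U_{ij})^+].
\]
Lemma~\ref{lem:dual} therefore applies with $4\gamma_j=2D+\frac32$. The competitive ratio is at most $\lambda(2D+\frac32)\le2\Delta+\frac72+5\varepsilon$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The following bounds hold for all online policies with immediate dispatch, including those whose assignments depend on observed processing times. The bound $4$ is due to Borst and Kashaev \cite{BK}; it also follows from our construction.

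\begin{theorem}\label{thm:lower}
Let $\Delta\ge0$.
\begin{enumerate}
\item No deterministic policy has a ratio below $L(\Delta)=\Delta+2+\sqrt{(\Delta+1)(\Delta+2)}$.
\item No randomized policy has a ratio below $\max\{4,2\Delta+\frac52\}$.
\item If the coefficients of variation are unrestricted, no randomized policy has a ratio below $5$ within the class of fixed-assignment policies.
\end{enumerate}
\end{theorem}

All parts use one family of instances. By continuity we may assume that $D=1+\Delta$ is rational. The parameters are rationals $a>0$ and $\varphi\in(0,1)$, an integer $T$, and reals $\pi\in(0,1]$ and $\delta\in(0,1)$. The number $m$ of machines is chosen so that all cardinalities below are integers.

There are nested machine sets $M_1\supset\dots\supset M_{T+1}$ with $|M_k|=\varphi^{k-1}m$. Let $R_k\coloneqq M_k\setminus M_{k+1}$. Stage $k=1,\dots,T$ consists of $n_k\coloneqq a|R_k|$ jobs of weight and size $p_k\coloneqq\varphi^{-(k-1)/2}$. They are permitted on all machines of $R_k$ and forbidden outside $M_k$. Note that $Z\coloneqq n_kp_k^2$ does not depend on $k$, and that
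\begin{equation}\label{eq:geom}
\sum_{l\le k}p_l=p_k\,\frac{1-\varphi^{k/2}}{1-\sqrt\varphi}.
\end{equation}
A job $j$ is \emph{long} with probability $\pi$. It then takes time $(\delta+(1-\delta)/\pi)\bar p_j$, and otherwise it takes $\delta\bar p_j$. Its squared coefficient of variation is at most $1/\pi-1$. The jobs are released stage by stage at distinct times in $[0,\delta)$. No job can finish before all jobs are dispatched, so the assignment is independent of the realizations.

Let $\ell_i$ be the total size assigned to machine $i$. The event that a job starts before another one is independent of the first job's processing time. Since weights equal sizes, the expected cost given the assignment is at least
\begin{equation}\label{eq:load}
\frac12\sum_i\ell_i^2+\frac12TZ .
\end{equation}

\begin{lemma}\label{lem:offline}
If $a$ is an integer, some fixed-assignment policy has cost at most $(\frac{a+1}2+\delta)TZ$. If $a=D$ and $\pi=1/D$, some policy has cost $(1+o(1))TZ$, where first $\delta\to0$ and then $m\to\infty$.
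\end{lemma}
\begin{proof}
Both policies start at time $\delta$ and process stage $k$ on $R_k$. The first puts $a$ jobs on each machine. The second uses list scheduling, whose cost is continuous in $\delta$, so we evaluate it at $\delta=0$.

There are $\mu\coloneqq|R_k|$ machines and $D\mu$ jobs, each of length $0$ or $Dp_k$. A job starts at time $0$ unless at least $\mu$ of its predecessors are long. By the law of large numbers, the expected fraction of such jobs tends to $0$ as $\mu\to\infty$. No job starts after time $D^2p_k$. Hence the average expected completion time tends to $p_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Part 1.} Take $a=D$, $\pi=1/D$, and $\varphi=D/(D+1)$, so that $n_k=|M_{k+1}|$. Permit each job of stage $k$ on those machines of $M_k$ that have not yet received a job of this stage. Let $M_{k+1}$ be the set of machines that do receive one. Every job then shares its machine with one job from each earlier stage. By \eqref{eq:geom}, the bound \eqref{eq:load} equals
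\[
\sum_kn_kp_k\sum_{l\le k}p_l=Z\sum_k\frac{1-\varphi^{k/2}}{1-\sqrt\varphi}.
\]
Lemma~\ref{lem:offline} and $T\to\infty$ give the ratio $1/(1-\sqrt\varphi)=D+1+\sqrt{D(D+1)}=L(\Delta)$.

\emph{Part 2.} Permit stage $k$ on all of $M_k$, and choose $M_{k+1}\subset M_k$ uniformly at random. For a fixed instance, let $\bar\ell_i$ be the expectation of $\ell_i$ over the random choices of the policy. When stage $l\le k$ is dispatched, $R_k$ is still a uniformly random subset of $M_l$. It therefore receives from this stage an expected size of $a(1-\varphi)p_l$ per machine. Jensen's inequality and \eqref{eq:geom} give
\begin{equation}\label{eq:Q}
Q\coloneqq\frac12\E\Bigl[\sum_i\bar\ell_i^{\,2}\Bigr]\ge\frac a2(1+\sqrt\varphi)^2Z\sum_{k=1}^T(1-\varphi^{k/2})^2 .
\end{equation}
The right-hand side divided by $TZ$ tends to $2a$ as first $T\to\infty$ and then $\varphi\to1$. By \eqref{eq:load}, the expected cost is at least $Q+TZ/2$. Now apply Lemma~\ref{lem:offline}. The choice $a=D$, $\pi=1/D$ yields the ratio $2D+\frac12$. The choice $\pi=1$, $a\to\infty$ yields the ratio $4$, even against fixed-assignment policies.

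\emph{Part 3.} Let the policy be $\rho$-competitive within the class of fixed-assignment policies, so that $\rho\ge4$. Fix an instance from part 2 with integral $a$, with $\pi<1$, and with $n$ jobs. Fix the random choices of the policy as well.

The \emph{short run} is the realization without long jobs. It has probability $\pi_0\coloneqq(1-\pi)^n$. Let $\tau_j$ be the start times in this run, and let $\prec$ be the order on each machine. The realization in which only job $k$ is long has probability at least $\pi\pi_0$. It agrees with the short run until $k$ starts, and then $k$ occupies its machine for at least $(1-\delta)\bar p_k/\pi$ time units. Thus $\E[\bm C_j]\ge\pi_0\tau_j+\pi_0(1-\delta)\sum_{k\preceq j}\bar p_k$, and the expected cost is at least
\begin{equation}\label{eq:short}
\pi_0(1-\delta)\Bigl(\sum_j\bar p_j\tau_j+\frac12\sum_i\ell_i^2\Bigr).
\end{equation}

Let $\bar P_i(t)$ be the total size started on machine $i$ before time $t$ in the short run, averaged over the random choices of the policy. For $t\ge\delta$, extend the instance by one job with release date $t$, weight $W$, and deterministic length $\eta$, permitted only on machine $i$. The same realizations show that its expected completion time is at least $\pi_0t+\pi_0(1-\delta)\bar P_i(t)$. A fixed-assignment policy can finish it at time $t+\eta$, at a cost for the other jobs that does not depend on $W$. Letting $W\to\infty$ and $\eta\to0$, we find
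\[
\bar P_i(t)\le st\quad\text{for all }t\ge\delta,\qquad\text{where }s\coloneqq\frac{\rho/\pi_0-1}{1-\delta}.
\]
Consequently, the expectation of $\sum_j\bar p_j\tau_j$ over the jobs on machine $i$ is
\[
\int_0^\infty\bigl(\bar\ell_i-\bar P_i(t)\bigr)\dif t\ge\int_\delta^\infty(\bar\ell_i-st)^+\dif t\ge\frac{\bar\ell_i^{\,2}}{2s}-\delta\bar\ell_i .
\]
Insert this into \eqref{eq:short}, average over the instance, and compare with Lemma~\ref{lem:offline}. We get
\[
\rho\Bigl(\frac{a+1}2+\delta\Bigr)TZ\ge\pi_0(1-\delta)\Bigl(\Bigl(1+\frac1s\Bigr)Q-\delta\sum_j\bar p_j\Bigr).
\]
Bound $Q$ by \eqref{eq:Q}, and let $\pi,\delta\to0$, so that $s\to\rho-1$. Then let $T\to\infty$, $\varphi\to1$, and $a\to\infty$, in this order. The result is $\rho\ge4\rho/(\rho-1)$, that is, $\rho\ge5$.
\end{proof}

\section{Concluding remarks}

Let $\rho(\Delta)$ be the best ratio attainable by deterministic policies with immediate dispatch. Theorems~\ref{thm:main}, \ref{thm:small}, and~\ref{thm:lower} show that
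\[
\max\{4,L(\Delta)\}\le\rho(\Delta)\le\min\Bigl\{\max\bigl\{5,2\Delta+\tfrac92\bigr\},\ (4+2\Delta)\bigl(1+\tfrac12\sqrt\Delta\bigr)\Bigr\}.
\]
For $\Delta\le\frac14$ the two sides differ by at most $1$. For $\Delta\ge\frac14$ they differ by at most $2\Delta+\frac92-L(\Delta)$, which is decreasing and below $1.08$. Since $L(\Delta)=2\Delta+\frac72-O(1/\Delta)$, Theorem~\ref{thm:large} gives $\rho(\Delta)=2\Delta+\frac72+o(1)$.

The exact value of $\rho(\Delta)$ for fixed $\Delta>0$ remains open. We also do not know whether randomization helps. It does not for $\Delta=0$ or within the class of fixed-assignment policies. For large $\Delta$ it could at best lower the additive constant from $\frac72$ to $\frac52$. Any improvement of the leading term $2\Delta$ must give up immediate dispatch.

\end{document}
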